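\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Statistical Theory of Anomalous Screening and of the Screening Parameter in Granular Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When one grain of a weakly compressed packing is inflated, part of the packing can move inward. Mondal \emph{et al.} described this with the Bessel solution of a screened elastic equation, fitting its parameter $\kappa$. Later work found that $\kappa$ favors discrete values and proposed this as a selection principle. Here both the profile and the selection are derived from plastic quadrupoles in a translation-invariant elastic medium. For many independent isotropic events, the volume swept through concentric spheres is a Brownian bridge, in any dimension and for any moduli. This gives the probability of inward motion in closed form. The solutions of the screening equation are exactly the profiles that reproduce themselves as conditional averages of the ensemble. For large plastic amplitude we prove that the fitted $\kappa$ converges to an eigenvalue of the container, and we find its offset and the probability of each eigenvalue. For a small inflating disk, $\kappa r_{\rm out}=3.83$, $7.02$ and $10.17$ have probabilities $0.58$, $0.22$ and $0.10$, with no adjustable parameter. If instead the events compact the packing and their density falls with radius, the lowest eigenvalue is always selected, from above. The work is analytical and reports no new data.
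\end{abstract}

\maketitle

A jammed packing responds to a load partly by deforming and partly by rearranging. Each rearrangement is local and irreversible, and the surrounding material feels it as an Eshelby quadrupole \cite{Eshelby}. A continuum theory of granular matter has to say what many such events do to the displacement field on the scale of the sample.

Screening theory gives one answer. Lema\^itre \emph{et al.} proposed that dense quadrupoles act, through their gradients, as dipoles, adding to the elastic equation a term proportional to the displacement itself \cite{Lemaitre}. Mondal \emph{et al.} tested this by inflating the central disk of a circular packing \cite{Mondal}. At low pressure they found a ring of grains moving inward, and they fitted the angle-averaged profile by a Bessel function with $\kappa r_{\rm out}=6.2$. The theory has since been taken to three dimensions \cite{Charan}, supplemented by an odd term that describes rotation \cite{Cohen,FuOdd}, and applied to other loadings \cite{Kumar}.

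Reference \cite{Mondal} left three questions open: what fixes $\kappa$, whether the onset of the anomaly is sharp, and why the fits are imperfect. The main progress on the first is a selection principle \cite{Jin,Kaur}. It states that $\kappa$ lies near values at which the analytic solution diverges, and that higher values are less likely. The principle was inferred from simulations. To our knowledge it has not been derived, and the probabilities have not been computed. Simulations also show that the screening length scales with the container and that the fitted $\kappa$ varies widely among samples \cite{FuJin}. Meanwhile Tarjus, Ozawa and Biroli found quadrupoles but no dipole screening in an elastoplastic model \cite{Tarjus}.

In this paper we calculate the distribution of the profile over samples, and then ask what a Bessel fit does to it. Several ingredients are known. Random local stresses produce displacements with a $1/q^2$ spectrum \cite{DiDonna}, and quenched stresses are an established model of amorphous solids \cite{Shimada}. Weighted Brownian bridges have Bessel expansions \cite{Deheuvels}. Self-consistent conditional averages are studied in statistics \cite{Tarpey}, and template-based averaging is known to recover the template from noise \cite{Henderson}.

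There are three main results. First, we obtain the law of the inflation profile, and with it the crossover to inward motion. Second, we derive the screening equation, including its odd extension, as an equation for conditional averages. Third, we prove the selection principle and make it quantitative. We begin with an exact formula for any arrangement of events, then specify the ensemble and derive the results. The longer calculations are in the Supporting Information (SI).

\section{Theory}

In two dimensions the screening equation is
\begin{equation}
\Delta\dd+\lambda\nabla(\nabla\cdot\dd)=-\Gamma\dd ,
\label{screen}
\end{equation}
where $\lambda=K/G$ is the ratio of the bulk and shear moduli. In Ref.~\cite{Mondal} $\Gamma$ is a scalar. In Refs.~\cite{FuOdd,Kaur} it also has an antisymmetric part.

We work in dimension $D\ge2$, in the shell $\Omega$ between $a\equiv r_{\rm in}>0$ and $R\equiv r_{\rm out}$. The displacement is $d_0\hat{\mathbf r}$ at $r=a$ and zero at $r=R$. With $\omega$ the area of the unit sphere, put
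\begin{equation}
x=\frac{r^D-a^D}{R^D-a^D},\quad V=\omega a^{D-1}d_0,\quad \epsilon=\frac{V}{|\Omega|}.
\end{equation}
Thus $x$ is the enclosed fraction of the sample and $V>0$ is the injected volume. Profiles are compared with equal weight per unit volume, $(f,g)=\int_0^1 fg\,dx$.

For scalar $\Gamma$ the radial screening equation reads
\begin{equation}
Lf\equiv-\left[r^{1-D}(r^{D-1}f)'\right]'=sf,\qquad s=\kappa^2,
\label{radial}
\end{equation}
with $f(a)=d_0$ and $f(R)=0$. Call its solution $f_s$. Then $f_0$ is the elastic profile, and for $D=2$
\begin{equation}
f_s=d_0\frac{Y_1(\kappa r)J_1(\kappa R)-J_1(\kappa r)Y_1(\kappa R)}{Y_1(\kappa a)J_1(\kappa R)-J_1(\kappa a)Y_1(\kappa R)}
\label{bessel}
\end{equation}
is the function fitted in Ref.~\cite{Mondal}. Let $e_n$ be the normalized eigenfunctions of $L$ that vanish at both walls, with eigenvalues $\kappa_1^2<\kappa_2^2<\dots$ and $e_n'(a)>0$. Two integrations by parts give
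\begin{equation}
(f_s,e_n)=\frac{b_n}{\kappa_n^2-s},\quad b_n=\epsilon\beta_n\kappa_n,\quad \beta_n=\frac{e_n'(a)}{\kappa_n}.
\label{poles}
\end{equation}
For $D=2$ and $a/R\to0$, $\kappa_nR$ tends to the $n$th zero $j_n$ of $J_1$, and $\beta_n\to1/|J_0(j_n)|$.

We shall not assume Eq.~\eqref{screen}. We start from the quasi-elastic energy of Refs.~\cite{Lemaitre,Mondal} and add the irreversible strain $\mathsf Q_0$ left by the rearrangements:
\begin{equation}
W=\tfrac12(\mathsf u-\mathsf Q)\mathsf A(\mathsf u-\mathsf Q)+\tfrac12(\mathsf Q-\mathsf Q_0)\mathsf\Lambda(\mathsf Q-\mathsf Q_0).
\end{equation}
Here $\mathsf u=\mathsf u[\dd]$ is the strain, and $\mathsf A$ and $\mathsf\Lambda$ are isotropic and positive definite. This energy is convex and translation invariant. Minimizing over the induced quadrupoles $\mathsf Q$ gives $\tfrac12(\mathsf u-\mathsf Q_0)\tilde{\mathsf A}(\mathsf u-\mathsf Q_0)$, with $\tilde{\mathsf A}^{-1}=\mathsf A^{-1}+\mathsf\Lambda^{-1}$. From now on $K$, $G$ and $M=K+2G(1-1/D)$ are the moduli of $\tilde{\mathsf A}$. For $N$ localized events we write
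\begin{equation}
\tilde{\mathsf A}\mathsf Q_0=\sum_{i=1}^N\mathsf S_i\,\delta(\mathbf r-\mathbf r_i),
\end{equation}
with the delta functions understood as limits of small cores. Each event has a dilational part $p_i=\mathrm{tr}\,\mathsf S_i/D$ and a radial shear part $\tau_i=\hat{\mathbf r}_i\cdot\mathsf S_i\hat{\mathbf r}_i-p_i$.

Let $d_r$ be the angle-averaged radial displacement. The volume swept through the sphere of radius $r$ is $\Phi(x)=\omega r^{D-1}d_r$. To find it, test the equilibrium equation against the field
\begin{equation}
\boldsymbol\varphi=\frac{g(x)\,\hat{\mathbf r}}{\omega r^{D-1}},\qquad g(x)=\min(x,y)-xy ,
\end{equation}
for fixed $y\in(0,1)$. This field is curl free, vanishes on both walls, and has divergence $g'/|\Omega|$. Integration by parts gives $\int\mathsf u[\boldsymbol\varphi]:\mathsf u[\dd]=\int(\nabla\cdot\boldsymbol\varphi)(\nabla\cdot\dd)$. Equilibrium therefore implies
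\begin{equation}
\frac{M}{|\Omega|}\int_0^1g'\Phi'\,dx=\sum_i\mathsf S_i:\mathsf u[\boldsymbol\varphi](\mathbf r_i).
\label{weak}
\end{equation}
The integral on the left equals $\Phi(y)-V(1-y)$. On the right,
\begin{equation*}
|\Omega|\,\mathsf S:\mathsf u[\boldsymbol\varphi]=(p+\tau)g'-\tau g\,(R^D-a^D)/r^D .
\end{equation*}
We obtain
\begin{align}
\Phi(y)&=V(1-y)+\sum_i\eta_i(y),\label{exact}\\
M\eta_i(y)&=\begin{cases}(1-y)\,[p_i+\tau_i(a/r_i)^D], & x_i<y,\\ -y\,[p_i+\tau_i(R/r_i)^D], & x_i>y.\end{cases}\nonumber
\end{align}
This holds for every arrangement of events, however it arose. In particular, beyond a core that contains all the events the profile has the elastic shape, with a changed amplitude. This is consistent with Ref.~\cite{Tarjus}, where the activity is confined to such a core.

\textbf{The set up of the ensemble:} We take the positions $\mathbf r_i$ to be independent and uniform in $\Omega$. The tensors $\mathsf S_i$ are independent of the positions and of each other. They share a rotation-invariant distribution with finite second moments, which is otherwise arbitrary. We call this the \emph{uniform ensemble}. The elastic interactions of the induced quadrupoles $\mathsf Q$ are kept exactly, but correlations among the irreversible events are neglected.

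The effective volume $v$ of one event and the dimensionless plastic amplitude $\gamma$ are defined by
\begin{equation}
v^2=\frac{\av{p^2}+\av{\tau^2}}{M^2},\qquad \gamma=\frac{\sqrt N\,v}{V}.
\end{equation}
We allow $\av p\neq0$. The mean pressure changes by $(KV+\sum_ip_i)/|\Omega|$, so compacting events can lower it, as observed in Ref.~\cite{FuJin}.

\textbf{Results:} \emph{The law of the profile.} The dilational and shear terms of Eq.~\eqref{exact} have different shapes, but their covariances turn out to be identical (SI~A). For every $N$, and for $y\le z$,
\begin{equation}
\av{\Phi(y)}=V(1-y),\quad \mathrm{Cov}[\Phi(y),\Phi(z)]=Nv^2y(1-z).
\label{cov}
\end{equation}
As $N\to\infty$, the function $\sum_i\eta_i/(\sqrt Nv)$ converges in law, in the uniform norm, to a standard Brownian bridge $B$. In this Gaussian limit, which we adopt unless stated otherwise,
\begin{equation}
\boxed{\;\Phi(x)/V=1-x+\gamma B(x).\;}
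\label{bridge}
\end{equation}
The moduli, the pressure and the nature of the events enter only through $\gamma$.

\emph{Inward motion.} Write $B(x)=(1-x)\mathcal W(t)$, where $t=x/(1-x)$ and $\mathcal W$ is a Brownian motion. Then $d_r/f_0=1+\gamma\mathcal W(t)$. The reflection principle gives
\begin{equation}
\Pr\Big[\min_{y\le x}\Phi(y)<0\Big]=\erfc\left(\frac1\gamma\sqrt{\frac{1-x}{2x}}\right).
\label{inward1}
\end{equation}
For $c_1,c_2>0$, $\mathcal W$ reaches the line $-c_1-c_2t$ with probability $e^{-2c_1c_2}$ \cite{Doob}. The event $\Phi<-hV$ is the event $1+\gamma\mathcal W<-h(1+t)$, so for $h>0$
\begin{equation}
\Pr[\min\Phi<-hV]=\exp\left[-\frac{2h(1+h)}{\gamma^2}\right].
\label{inward2}
\end{equation}
These laws are smooth in $\gamma$, and they do not sharpen as the container grows. Quasi-elastic and anomalous samples coexist at $\gamma\sim1$. Such coexistence was noted in Ref.~\cite{Mondal}. In this ensemble a sharp transition can only come from a jump in $\gamma$ itself. Also, $\gamma$ depends on the number of events and not on their density. At fixed $V$ and $v$, a diverging number of scattered events overwhelms the elastic signal even if their density tends to zero.

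\emph{The screening equation.} In terms of $\Phi$, the operator in Eq.~\eqref{radial} is $Ld_r=-\omega r^{D-1}\Phi''/|\Omega|^2$. The Dirichlet Green function of $-d^2/dx^2$ is $y(1-z)$ for $y\le z$. Equation \eqref{cov} therefore says that the covariance operator of $d_r$ is $\epsilon^2\gamma^2L^{-1}$. Equivalently,
\begin{equation}
d_r=f_0+\epsilon\gamma\sum_n\frac{\xi_n}{\kappa_n}e_n ,
\label{modes}
\end{equation}
with independent standard normal $\xi_n$. The principal components of the noise are the resonant modes of Eq.~\eqref{radial}.

The nonresonant solutions also have an exact meaning. Choose any square-integrable template $f\ne0$, and keep the samples whose least-squares amplitude along $f$ is one, that is, $(d_r,f)=(f,f)$. Gaussian regression gives their average:
\begin{equation}
\av{d_r}_f=f_0+cL^{-1}f,\qquad c=\frac{(f-f_0,f)}{(f,L^{-1}f)}.
\label{regress}
\end{equation}
\emph{This average equals the template if and only if $f=f_s$ for some real $s\notin\{\kappa_n^2\}$.}

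To see this, suppose that $f=f_0+cL^{-1}f$. Then $(\kappa_n^2-c)(f,e_n)=b_n\ne0$ for all $n$, so $c$ is nonresonant and $f=f_c$ by Eq.~\eqref{poles}. Conversely, $f_s-f_0=sL^{-1}f_s$, which gives $c=s$ in Eq.~\eqref{regress} and hence $\av{d_r}_{f_s}=f_s$.

Equation \eqref{bessel}, with its sign changes, thus follows without any dipole term in the energy. The statement holds for every $\gamma>0$, so it also holds when $\gamma$ varies among samples.

\emph{Selection of $\kappa$.} As in Ref.~\cite{Mondal}, we fit $\kappa$ alone. Let $\hat\kappa^2$ minimize $\|d_r-f_s\|$ over all real nonresonant $s$. The following statement assumes nothing about the statistics of the events and is proved in SI~B.

\emph{Let $d_r=\mathcal AX+o(\mathcal A)$ in norm as $\mathcal A\to\infty$, and suppose that $|(X,e_n)|$ is largest at a single index $m$. Then a best fit exists for large $\mathcal A$, and every best fit obeys}
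\begin{equation}
\hat\kappa^2=\kappa_m^2-\frac{b_m}{(d_r,e_m)}+O(\mathcal A^{-3}).
\label{select}
\end{equation}

This proves the selection principle for radial inflation and identifies the resonance that is chosen. It also shows that, at large amplitude and fixed $a/R$, the fitted screening length is proportional to $R$ and insensitive to the pressure. Both features have been reported \cite{Jin,FuJin}.

In the uniform ensemble, $m$ is the index that maximizes $|\xi_n|/\kappa_n$. It is unique with probability one. Inserting Eq.~\eqref{modes} in Eq.~\eqref{select} gives, for each sample as $\gamma\to\infty$,
\begin{equation}
\boxed{\;\hat\kappa=\kappa_m\left(1+\frac{\beta_m}{\gamma\xi_m}\right)^{-1/2}+O(\gamma^{-3}).\;}
\label{kappa}
\end{equation}
Since the $\xi_n$ are independent, the event $\{m=n,\ \xi_m\in d\xi\}$ has probability $\rho_n(\xi)\,d\xi$, where
\begin{equation}
\rho_n(\xi)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\prod_{k\neq n}\erf\left(\frac{\kappa_k|\xi|}{\sqrt2\,\kappa_n}\right).
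\label{rho}
\end{equation}
Equations \eqref{kappa} and \eqref{rho} give an a priori distribution for the screening parameter. The weights $P_n=\int\rho_n\,d\xi$ depend only on $D$ and $a/R$. They decrease strictly with $n$ (SI~B), as the selection principle asserts. For $D=2$ and $a/R\to0$, a trapezoidal evaluation by hand gives, to about $0.01$,
\begin{equation*}
\begin{array}{c|cccc}
\kappa_nR&3.83&7.02&10.17&13.32\\ \hline
P_n&0.58&0.22&0.10&0.05
\end{array}
\end{equation*}

The misfit is predicted as well. To leading order the fit removes mode $m$ from Eq.~\eqref{modes} and leaves all the others. For a small disk $\sum_nj_n^{-2}=1/8$, so the fit captures at least $8/j_1^2\approx54\%$ of the ensemble mean square. The rest does not disappear in larger systems.

\emph{Compaction toward the center.} An inflating grain may well trigger more events nearby than far away. Take $D=2$, keep the events independent and isotropic, and let them compact on average, $\av p<0$. Let their density be any bounded, nonincreasing and nonconstant function of $r$. If $F(x)$ is the expected fraction of events within $x$, Eq.~\eqref{exact} gives
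\begin{equation}
\av{\Phi(x)}=V(1-x)+\frac{N\av p}{M}\,[F(x)-x].
\label{bias}
\end{equation}
The last term points inward everywhere, since $F$ is concave. In SI~C we prove that its coefficient on $e_1$ is negative and strictly the largest in magnitude, for every such density and every $a/R$. Now let $N\to\infty$ with $V$ and the law of one event fixed. The law of large numbers allows us to apply Eq.~\eqref{select} with $\mathcal A=N$. \emph{With probability one, $\hat\kappa$ tends to $\kappa_1$ from above, and $\hat\kappa^2-\kappa_1^2$ is of order $1/N$.} Here the inward motion is reproducible from sample to sample.

\emph{Rotation and odd screening.} Return to the uniform ensemble in $D=2$, and let $d_\theta$ be the angle-averaged tangential displacement. The circulation $2\pi rd_\theta$ is a second Brownian bridge, independent of the first (SI~D). At every radius,
\begin{equation}
\frac{\mathrm{Var}\,d_\theta}{\mathrm{Var}\,d_r}=(1+\lambda)^2\frac{\av{\tau^2}}{\av{p^2}+\av{\tau^2}}.
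\label{ratio}
\end{equation}
For pure shear events the ratio of the standard deviations is $1+K/G$, which is large near unjamming. Individual samples therefore rotate, with either sign, although the energy has no chiral term.

When $\av{p^2}/K=\av{\tau^2}/G$, the conditional-average result extends to the whole vector field, in any bounded planar domain and for any imposed boundary displacement (SI~D). Conditioning on the amplitude of a template gives Eq.~\eqref{screen} with scalar $\Gamma$. Conditioning also on its angle of rotation gives the odd equation of Refs.~\cite{FuOdd,Kaur}.

\textbf{Discussion:} The three questions of Ref.~\cite{Mondal} have definite answers in this model. The fitted $\kappa$ is set by the spectrum of the container, through Eq.~\eqref{select}. The onset of inward motion is a crossover in $\gamma$. The fits are imperfect because one parameter can follow only one mode. It follows that a good Bessel fit, even with a sign change and a resonant $\kappa$, does not by itself establish a screening term in the equations of equilibrium.

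The two descriptions can be told apart by using \emph{unselected} samples. A screening term with a fixed $\kappa$ predicts the average profile $f_{\kappa^2}$. The uniform ensemble predicts the average $f_0$, a variance of $\Phi$ proportional to $x(1-x)$, and equal variances for all the variables $\kappa_n(d_r-f_0,e_n)$. One measurement of $\gamma$ then fixes Eqs.~\eqref{inward1}, \eqref{inward2} and \eqref{kappa}.

The comparison with existing data is limited. The value $\kappa R=6.2$ of Ref.~\cite{Mondal} corresponds, by Eq.~\eqref{kappa}, to $m=2$ and $\gamma\xi_2\approx12$. This is a calibration, not a prediction of that number. That paper also shows several runs with similar $\kappa$. If those runs were unselected, the apparatus has a mean plastic strain dominated by the second mode, which neither of our ensembles contains. Equations \eqref{exact} and \eqref{select} would still apply. In Ref.~\cite{FuJin} the pressure drops, and the nonzero fitted values lie between $\kappa_1$ and $\kappa_2$, with a gap below $\kappa_1$. This resembles the compacting ensemble. Those fits also adjust the amplitude, however, and our selection result does not cover that procedure.

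We have not derived $N$, $v$ or their dependence on pressure from contact mechanics, and we have assumed linear elasticity between the events. Long-range correlations within an avalanche would change the weights $P_n$, but not Eq.~\eqref{select}. Computing these weights for correlated avalanches is the natural next step.

\subsection*{Supporting Information (SI)}

\textbf{A. Covariance and Gaussian limit.} By isotropy, $(p_i,\tau_i)$ is independent of $\mathbf r_i$, and $\av\tau=\av{p\tau}=0$. The variable $x_i$ is uniform on $[0,1]$. Hence $M\av{\eta(y)}=\av p[(1-y)y-y(1-y)]=0$.

For $y\le z$, split the average of $M^2\eta(y)\eta(z)$ over the intervals $(0,y)$, $(y,z)$ and $(z,1)$. The coefficient of $\av{p^2}$ is
\begin{equation*}
y(1-y)(1-z)-y(1-z)(z-y)+yz(1-z)=y(1-z).
\end{equation*}
Let $t_y=a^D+y(R^D-a^D)$ be the value of $r^D$ at $y$. Using $\int_y^zt_x^{-2}dx=(z-y)/(t_yt_z)$, the coefficient of $\av{\tau^2}$ is
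\begin{equation*}
y(1-z)\left[\frac{(1-y)t_0}{t_y}-\frac{t_0t_1(z-y)}{t_yt_z}+\frac{zt_1}{t_z}\right].
\end{equation*}
Since $zt_y-yt_z=t_0(z-y)$, the last two terms add up to $yt_1/t_y$. The bracket is then $[(1-y)t_0+yt_1]/t_y=1$. Summing over independent events proves Eq.~\eqref{cov}.

The sum $\sum_i\eta_i(y)$ is a combination, with coefficients $1-y$ and $-y$, of two sums $\sum_iY_i\mathbf 1_{x_i<y}$ and $\sum_iZ_i\mathbf 1_{x_i>y}$, with $Y_i$ and $Z_i$ square integrable. Each is indexed by a Vapnik--Chervonenkis class with a square-integrable envelope. Such sums, centered and divided by $\sqrt N$, converge jointly in law in the uniform norm to a Gaussian process (Ref.~\cite{Vaart}, Secs.~2.5 and 2.6). Equation \eqref{cov} identifies the limit as the bridge.

\textbf{B. Selection.} Put $X_n=(X,e_n)$, $c_n=(d_r,e_n)$ and
\begin{equation*}
E(s)=\|d_r-f_s\|^2=\sum_n\left(c_n-\frac{b_n}{\kappa_n^2-s}\right)^2 .
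\end{equation*}
Near $\kappa_m^2$ write $f_s=\zeta e_m+g_s$, with $\zeta=b_m/(\kappa_m^2-s)$. By Eq.~\eqref{poles}, $g_s$ is orthogonal to $e_m$, and it is bounded and Lipschitz in $s$ there. The trial value $s_*=\kappa_m^2-b_m/c_m$ tends to $\kappa_m^2$ and has $\zeta=c_m$. Therefore
\begin{equation*}
E(s_*)=\mathcal A^2(\|X\|^2-X_m^2)+o(\mathcal A^2).
\end{equation*}

Let $\delta=X_m^2-\max_{n\ne m}X_n^2>0$. Choose $n_0>m$ with $\sum_{n>n_0}X_n^2<\delta/2$. Choose $\ell>0$ smaller than half of every spacing among $\kappa_1^2,\dots,\kappa_{n_0}^2$. Suppose that $|s-\kappa_m^2|\ge\ell$. At most one index $k\le n_0$ has $|s-\kappa_k^2|<\ell$, and $k\ne m$. For all other $n\le n_0$, $|(f_s,e_n)|\le b_n/\ell$. Keeping only those terms gives, uniformly in $s$,
\begin{equation*}
E(s)\ge\mathcal A^2(\|X\|^2-X_m^2+\delta/2)-o(\mathcal A^2).
\end{equation*}
For large $\mathcal A$ this exceeds $E(s_*)$. Since $E$ diverges at the pole, a minimizer exists, and every minimizer has $|s-\kappa_m^2|<\ell$.

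For a minimizer, $E(s)\le E(s_*)$ gives
\begin{equation*}
(\zeta-c_m)^2\le\|d_\perp-g_{s_*}\|^2-\|d_\perp-g_s\|^2\le C\mathcal A|s-s_*|,
\end{equation*}
where $d_\perp=d_r-c_me_m$ and $C$ does not depend on $\mathcal A$. Thus $\zeta=c_m+O(\mathcal A^{1/2})$, so $|\zeta|$ and $|c_m|$ are both of order $\mathcal A$. Consequently
\begin{equation*}
|s-s_*|=\frac{b_m|\zeta-c_m|}{|\zeta c_m|}\le\frac{C'|\zeta-c_m|}{\mathcal A^2}.
\end{equation*}
Together the two inequalities give $\zeta-c_m=O(\mathcal A^{-1})$ and $s-s_*=O(\mathcal A^{-3})$. This is Eq.~\eqref{select}.

To order the weights, substitute $\xi=\kappa_nt$ in Eq.~\eqref{rho}:
\begin{align*}
P_n&=\int_0^\infty\frac{dt}{t\,\psi(\kappa_nt)}\prod_{k\ge1}\erf\left(\frac{\kappa_kt}{\sqrt2}\right),\\
\psi(z)&=\sqrt{\frac\pi2}\,\frac{e^{z^2/2}}{z}\erf\left(\frac z{\sqrt2}\right)=\int_0^1e^{z^2(1-u^2)/2}\,du .
\end{align*}
The product is positive and independent of $n$, and $\psi$ increases strictly. Hence $P_1>P_2>\cdots$.

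\textbf{C. Compaction selects the first mode.} Here $D=2$ and $X=\av p(F-x)/(2\pi Mr)$. Since $\av p<0$ and $F$ is concave but not linear, $-LX$ is a nonzero positive finite measure $\nu$ on $(0,1)$. Therefore $X_n=-\kappa_n^{-2}\int e_n\,d\nu$. It suffices to prove
\begin{equation}
|e_n(r)|/\kappa_n^2<e_1(r)/\kappa_1^2\qquad(n\ge2,\ a<r<R).
\label{point}
\end{equation}

We first reduce this to the walls by a Sonin-type argument. Put $q=e_n/e_1$, $w=re_1^2$ and $\sigma=\kappa_n^2-\kappa_1^2$. Then $(wq')'=-\sigma wq$, and $q'\to0$ at both walls. Also
\begin{equation*}
(q^2+q'^2/\sigma)'=-2(w'/w)\,q'^2/\sigma .
\end{equation*}
The function $\sqrt w$ obeys $(\sqrt w)''=[3/(4r^2)-\kappa_1^2]\sqrt w$, so it is concave after at most one initial convex stretch. Hence $w$ rises and then falls, and $q^2+q'^2/\sigma$ is largest at a wall. So $|q|$ is bounded by the larger wall value of $|e_n'/e_1'|$. It remains to show that $|e_n'|/\kappa_n^2$ decreases strictly with $n$ at each wall.

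Let $H=J_1^2+Y_1^2$ and $T(\kappa)=H(\kappa a)/H(\kappa R)$. At an eigenvalue, the vectors $(J_1,Y_1)$ at $\kappa a$ and at $\kappa R$ are parallel. The Wronskian of $J_1$ and $Y_1$ then gives $R^2e_n'(R)^2=Ta^2e_n'(a)^2$. Multiplying $Le_n=\kappa_n^2e_n$ by $r^2e_n'$ and integrating gives $R^2e_n'(R)^2-a^2e_n'(a)^2=\kappa_n^2(R^2-a^2)$. Thus
\begin{align*}
\frac{a^2e_n'(a)^2}{\kappa_n^4}&=\frac{R^2-a^2}{\kappa_n^2(T-1)},\\
\frac{R^2e_n'(R)^2}{\kappa_n^4}&=\frac{R^2-a^2}{\kappa_n^2(T-1)}+\frac{R^2-a^2}{\kappa_n^2}.
\end{align*}
Both decrease provided that
\begin{equation*}
\kappa^2(T-1)=\frac{1}{\kappa H(\kappa R)}\int_a^R\big[-z^4H'(z)\big]_{z=\kappa r}\,\frac{dr}{r^4}
\end{equation*}
increases with $\kappa$.

Nicholson's formula (Ref.~\cite{Watson}, Sec.~13.73) is $H(z)=(8/\pi^2)\int_0^\infty K_0(2z\sinh t)\cosh2t\,dt$, with the modified Bessel function $K_0>0$. Setting $u=z\sinh t$ and $U=z^2+u^2$ turns it into $H=(8/\pi^2)\int_0^\infty K_0(2u)\,k\,du$, where $k=(z^2+2u^2)/(z^2\sqrt U)$. Direct calculation gives
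\begin{align*}
(zk)^2&=1+\frac{3u^2}{U}+\frac{4u^4}{z^2U},\\
-z^4\partial_zk&=\frac{z}{\sqrt U}\left(U+4u^2-\frac{u^4}{U}\right).
\end{align*}
The first expression decreases with $z$. The second is positive and increases. Hence $zH$ decreases, $-z^4H'$ is positive and increases, and $\kappa^2(T-1)$ increases. This proves Eq.~\eqref{point}, and so $|X_n|<-X_1$ for all $n\ge2$.

\textbf{D. Rotation and the vector equation.} For $D=2$, use the test field $\varphi(r)\hat{\boldsymbol\theta}$ with $\varphi=g(x)/(2\pi r)$. It is divergence free. Equation \eqref{weak} then holds with $M$ replaced by $G$ and $\Phi$ by $2\pi rd_\theta$. Each event contributes $\chi(\varphi'-\varphi/r)$ on the right, where $\chi=S_{r\theta}$. This has the same form as the $\tau$ term of the radial problem. The circulation therefore obeys Eq.~\eqref{exact} with $V=0$, $p=0$, $\tau\to\chi$ and $M\to G$. By isotropy $\av{\chi^2}=\av{\tau^2}$ and $\av\chi=\av{\chi\tau}=\av{\chi p}=0$. The two bridges are thus uncorrelated, and independent in the Gaussian limit. Since $M/G=1+\lambda$, SI~A gives Eq.~\eqref{ratio}.

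Now let $\Omega$ be any bounded Lipschitz domain in the plane, and let $\dd_{\rm el}$ be the elastic response to the imposed boundary displacement. Put $\mathcal L=-G\Delta-K\nabla\nabla\cdot$, with inverse defined by zero boundary values. For a test field $\mathbf g$, let $\mathsf u$ be the strain of $\mathcal L^{-1}\mathbf g$. Reciprocity gives $\int(\dd-\dd_{\rm el})\cdot\mathbf g=\sum_i\mathsf S_i:\mathsf u(\mathbf r_i)$. This has mean zero, because $\int\mathrm{tr}\,\mathsf u=0$. Its variance is
\begin{equation*}
\frac{N}{|\Omega|}\int\av{p^2}(\mathrm{tr}\,\mathsf u)^2+\av{\tau^2}\left[(u_{11}-u_{22})^2+4u_{12}^2\right].
\end{equation*}
If $\av{p^2}/K=\av{\tau^2}/G$, this is proportional to $\int\mathsf u\tilde{\mathsf A}\mathsf u=\int\mathbf g\cdot\mathcal L^{-1}\mathbf g$. The covariance of $\dd$ is then proportional to $\mathcal L^{-1}$, and any finite set of such averages becomes Gaussian as $N\to\infty$.

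Let $\mathsf J$ be the rotation by $90^\circ$, and let $\ff\ne0$ be a square-integrable template. Condition on $\int(\dd-\ff)\cdot\ff=0$ and $\int(\dd-\ff)\cdot\mathsf J\ff=0$. The conditional average is
\begin{equation*}
\dd_{\rm el}+\mathcal L^{-1}(\alpha_e\ff+\alpha_o\mathsf J\ff).
\end{equation*}
The two conditions fix $\alpha_e$ and $\alpha_o$ uniquely, since $\ff$ and $\mathsf J\ff$ are linearly independent and $\mathcal L^{-1}$ is positive definite. The average therefore equals $\ff$ if and only if $\ff$ has the imposed boundary values and solves $\mathcal L\ff=(\alpha_e+\alpha_o\mathsf J)\ff$ for some real $\alpha_e,\alpha_o$. This is Eq.~\eqref{screen} with $\Gamma=(\alpha_e+\alpha_o\mathsf J)/G$. With the first condition alone, the $\alpha_o$ term is absent.

\end{document}
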